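\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\theta=\vartheta
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\Sp{\mathbb S}
\def\ii{\mathrm i}
\def\RT{\mathrm{RT}}
\def\rs{\mathrm{rs}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Ramsey-Tur\'an numbers and the $(6,3)$-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{05C35, 05D10}
\keywords{Ramsey-Tur\'an problem, Ruzsa-Szemer\'edi problem, counting cliques}

\begin{abstract}
How many triangles can a $K_4$-free graph on $n$ vertices have if it contains no independent
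set of size $\delta n$? We prove that for small $\delta$ and large $n$ the answer is
\[
	\Theta\bigl(\delta^3\,\rs(1/\delta)\,n^3\bigr)\,,
\]
where $\rs$ is the extremal function of the Ruzsa-Szemer\'edi problem. Thus it is both
$o(\delta)n^3$ and $\delta^{1+o(1)}n^3$. Such graphs are known to be almost triangle-free, and
we show that this fact admits no bound that is polynomial in $\delta$. We also determine the
exponent of $\delta$ in the corresponding degenerate problems for larger cliques and for
$K_p$-independence numbers.
\end{abstract}

\maketitle

\section{Introduction}

The extremal graphs in Tur\'an's theorem consist of a few large independent sets.
Ramsey-Tur\'an theory, which goes back to S\'os, studies what happens when such sets are
forbidden (see the survey~\cite{SS01}). Its best known result concerns $K_4$-free graphs on
$n$ vertices with independence number $o(n)$. Szemer\'edi~\cite{Sz72} proved that they have at
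most $(\frac18+o(1))n^2$ edges, and Bollob\'as and Erd\H{o}s~\cite{BE76} showed by means of
high-dimensional spheres that this is optimal.

Szemer\'edi's proof was the first application of the regularity method. Another early one is
the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS78}. Let $\rs(x)$ be the largest number of
triangles in a graph with at most $x$ vertices in which no edge belongs to two triangles, and
put $\psi(x)=\rs(x)/x^2$. They proved that $\psi(x)$ tends to zero and, using a construction of
Behrend~\cite{Be46}, that
\begin{equation}\label{eq:Behrend}
	\psi(x)\ge \exp\bigl(-O(\sqrt{\log x})\bigr)\,.
\end{equation}
The true order of $\psi$ is a well-known open problem.

The two theorems have since developed quite differently. By~\eqref{eq:Behrend} there are no
polynomial bounds for the second one. For the first one Fox, Loh, and Zhao~\cite{FLZ15} found a
proof without regularity, which shows that an independence number of $\delta n$ allows only
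$O(\delta n^2)$ edges beyond $n^2/8$ (see also Csaba~\cite{Cs25}). In this article we show that
the $(6,3)$-problem nevertheless governs the triangles in these graphs.

\medskip

Write $k_s(G)$ for the number of copies of $K_s$ in a graph $G$. Given positive integers $n$
and~$m$, let $\RT(n, m, K_s, K_t)$ be the maximum of $k_s(G)$ over all $K_t$-free graphs $G$ on
$n$ vertices with $\alpha(G)<m$, the maximum of the empty set being zero. For $s=2$ and
$m=o(n)$ the asymptotics were determined by Erd\H{o}s and S\'os~\cite{ES70} and by Erd\H{o}s,
Hajnal, S\'os, and Szemer\'edi~\cite{EHSS}. The study of the case $s\ge 3$ was begun by Balogh,
Liu, and Sharifzadeh~\cite{BLS17} and continued by Balogh, Magnan, and Palmer~\cite{BMP}.
Gao, Jiang, Liu, and Sankar~\cite{GJLS} reduced it, for all $t\ge s+2$, to a finite optimisation
problem. In all these cases the answer has order $n^s$.

The remaining case $t=s+1$ is degenerate. The common neighbourhood of every $K_{s-1}$ is then
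independent, whence
\begin{equation}\label{eq:trivial}
	\RT(n, m, K_s, K_{s+1})=O(mn^{s-1})\,.
\end{equation}
For $s=2$ and $m=\delta n$ with $\delta<\frac13$, Brandt~\cite{Br10} showed that the resulting
bound $mn/2$ is asymptotically sharp. For $s\ge 3$ the order of magnitude seems not to have
been known. When $s=3$, for instance, joining an independent set to one of Brandt's graphs
yields only $\Theta(m^2n)$ triangles. Our first result settles this case in terms of the
function~$\rs$.

\begin{thm}\label{thm:triangles}
	There is an absolute constant $c>0$ such that for large $n$ and
	\[
		n\exp\bigl(-c\sqrt{\log n/\log\log n}\bigr)\le m\le cn
	\]
	we have $\RT(n, m, K_3, K_4)=\Theta\bigl(m^3\,\rs(n/m)\bigr)$.
\end{thm}

So the truth differs from~\eqref{eq:trivial} precisely by the factor $\psi(n/m)$. Determining
this Ramsey-Tur\'an number up to a constant factor is equivalent to doing the same for the
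$(6,3)$-problem.

Next we turn to the structure of these graphs. The usual proof of Szemer\'edi's theorem shows
that the reduced graph is triangle-free (see~\cite[Section~2]{FLZ15}), so that the graph itself
is almost triangle-free. To quantify this, let $\eta(\delta)$ be the least real number such that,
for every~$n$, every $K_4$-free graph $G$ on $n$ vertices with $\alpha(G)<\delta n$ can be made
triangle-free by deleting at most $\eta(\delta)n^2$ edges. Then $\eta(\delta)\to 0$ as
$\delta\to 0$. In view of~\cite{FLZ15} one might hope for a polynomial bound on $\eta$, but
there is none.

\begin{thm}\label{thm:distance}
	There are absolute constants $c, C>0$ such that all $\delta\in(0, c)$ satisfy
	\[
		c\sup_{x\ge 1/\delta}\psi(x)\le \eta(\delta)\le C\sum_{j\ge 0}\psi(2^j/\delta)\,.
	\]
	In particular, $\eta(\delta)\ge \exp\bigl(-O(\sqrt{\log(1/\delta)})\bigr)$.
\end{thm}

Thus every upper bound on $\eta$ implies the $(6,3)$-theorem with the same bound. The series on
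the right side is not known to converge. Still, the theorem shows for each fixed $\beta>0$ that
$\eta(\delta)\le\exp(-\Omega(\log^\beta(1/\delta)))$ holds if and only if
$\psi(x)\le\exp(-\Omega(\log^\beta x))$ does.

Our methods apply to larger cliques as well, and to the {\it $K_p$-independence number}
$\alpha_p(G)$, which is the largest size of a set of vertices spanning no $K_p$. We define
$\RT_p(n, m, K_s, K_t)$ as above, but with $\alpha_p$ in place of $\alpha=\alpha_2$. If $t=p+r$,
then every $K_r$ has fewer than~$m$ common neighbours. So for $r<s<t$ the problem is
degenerate, the trivial bound being~$n^rm^{s-r}$.

\begin{thm}\label{thm:general}
	Let $p\ge 2$ and $2\le r<s<p+r$ be fixed, and let $m=o(n)$.
	\begin{enumerate}[label=\alabel]
		\item\label{it:ga} We have $\RT_p(n, m, K_s, K_{p+r})=o(n^rm^{s-r})$.
		\item\label{it:gb} We have $\RT_p(n, m, K_s, K_{p+r})=n^rm^{s-r}(m/n)^{o(1)}$
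			if and only if $m=n^{1-o(1)}$.
	\end{enumerate}
\end{thm}

In particular, for every $s\ge 3$ the largest possible density of copies of $K_s$ in large
$K_{s+1}$-free graphs with independence number below $\delta n$ is $o(\delta)$ and
$\delta^{1+o(1)}$. In this generality we determine only the exponent and leave the
subpolynomial factor open.

\subsection*{Organisation}
The upper bounds are short and we prove them in Section~\ref{sec:upper}. The lower bounds all
come from one construction, which is outlined in Section~\ref{sec:overview}. Its two ingredients
are prepared in Sections~\ref{sec:rigid} and~\ref{sec:sphere}, and they are put together in
Section~\ref{sec:construction}. All logarithms are natural.

\section{The upper bounds}\label{sec:upper}

We begin with a standard sampling argument.

\begin{lemma}\label{lem:books}
	Let $m\in[1, n/18]$ be a real number. If every edge of a graph $G$ on $n$ vertices is in at
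	most $m$ triangles, then
	\[
		k_3(G)\le 2^{14}m^3\,\rs(n/m)=2^{14}mn^2\psi(n/m)\,.
	\]
\end{lemma}

\begin{proof}
	Set $N=\lfloor n/(6m)\rfloor$, so that $N\ge 3$ and $N\ge n/(12m)$. Choose a set
	$S\subseteq V(G)$ of size $N$ uniformly at random. Call a triangle {\it solitary} if it is
	contained in $S$ and none of its edges is in another triangle of $G[S]$.

	A given triangle is contained in $S$ with probability at least $\frac29(N/n)^3$. At most
	$3m$ further vertices form a triangle with one of its edges. Given that the triangle is in
	$S$, each of them belongs to $S$ with probability $\frac{N-3}{n-3}\le\frac1{6m}$. So the
	expected number of solitary triangles is at least $\frac19(12m)^{-3}k_3(G)$. In the union of
	the solitary triangles no edge is in two triangles. Hence there are at most
	$\rs(N)\le\rs(n/m)$ of them, and the claim follows.
\end{proof}

For small $m$ we also use dependent random choice, in the way introduced into Ramsey-Tur\'an
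theory by Sudakov~\cite{Su03}. The following is~\cite[Lemma~2.1]{FS11}.

\begin{lemma}\label{lem:drc}
	Let $\ell$, $m$, and $p$ be positive integers. If a graph on $n$ vertices has average
	degree~$\beta n$ and $\beta^\ell n-\binom np(m/n)^\ell\ge m$, then it has a set of at least
	$m$ vertices any $p$ of which have at least $m$ common neighbours. \hfill $\Box$
\end{lemma}

\begin{prop}\label{prop:upper}
	Let $p\ge 2$ and $2\le r<s$, and let $G$ be a $K_{p+r}$-free graph on $n$ vertices with
	$\alpha_p(G)<m$.
	\begin{enumerate}[label=\rmlabel]
		\item\label{it:u1} If $m\le n/18$, then $k_s(G)\le 2^{14}n^rm^{s-r}\psi(n/m)$.
		\item\label{it:u2} If $m\le n^{1-\eps}$ for some $\eps\in(0,1)$, then
			$k_s(G)\le n^rm^{s-r}(m/n)^{\eps/(2p)}$.
	\end{enumerate}
\end{prop}

\begin{proof}
	The common neighbourhood of a $K_r$ spans no $K_p$ and thus it has fewer than $m$ vertices.
	Consequently,
	\begin{equation}\label{eq:extend}
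		k_s(G)\le m^{s-r-1}k_{r+1}(G)\le m^{s-r}k_r(G)\,.
	\end{equation}
	For each of the at most $n^{r-2}$ cliques $R$ of order $r-2$ (the empty set, if $r=2$), let
	$G_R$ be the graph on $V(G)$ formed by those edges of $G$ whose ends are both adjacent to
	all of~$R$. Every edge of $G_R$ is in fewer than $m$ triangles of $G_R$. So~\ref{it:u1}
	follows from Lemma~\ref{lem:books}, the estimate $k_{r+1}(G)\le\sum_R k_3(G_R)$,
	and~\eqref{eq:extend}.

	For~\ref{it:u2} we note that $\alpha_p(G)<m\le n$ implies $m\ge p$. Put
	$\ell=\lceil p/\eps\rceil\le 2p/\eps$, so that $\binom np(m/n)^\ell\le 1$. Suppose that some
	$G_R$ has average degree $\beta n$ with $\beta^\ell n\ge 2m$. The set provided by
	Lemma~\ref{lem:drc} spans a $K_p$ in $G$. The vertices of this clique have at least $m$
	common neighbours in $G_R$, and these span an edge of $G$. None of the $p+2$ vertices so
	obtained is isolated in~$G_R$, so together with $R$ they form a $K_{p+r}$. This
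	contradiction shows
	\[
		e(G_R)\le \tfrac12(2m/n)^{1/\ell}n^2\le (m/n)^{\eps/(2p)}n^2
	\]
	for every $R$. Now $k_r(G)\le\sum_R e(G_R)$ and~\eqref{eq:extend} yield~\ref{it:u2}.
\end{proof}

The upper bound in Theorem~\ref{thm:distance} is obtained by applying Lemma~\ref{lem:books} at
all scales. A similar passage from the $(6,3)$-problem to the removal lemma was made by Fox and
Zhao~\cite{FZ22}.

\begin{prop}\label{prop:eta}
	If $0<\delta\le\frac1{18}$, then $\eta(\delta)\le 2^{17}\sum_{j\ge 0}\psi(2^j/\delta)$.
\end{prop}

\begin{proof}
	Let $G_0$ be a $K_4$-free graph on $n$ vertices with $\alpha(G_0)<\delta n$, and put
	$m_j=\delta n/2^j$. Obtain $G_{j+1}$ from $G_j$ by deleting all edges that are in more than
	$m_{j+1}$ triangles of $G_j$. For every $j\ge 0$, each edge of $G_j$ is in at most $m_j$
	triangles. As long as $m_j\ge 1$, Lemma~\ref{lem:books} gives
	\[
		e(G_j)-e(G_{j+1})\le \frac{3k_3(G_j)}{m_{j+1}}\le 2^{17}\psi(2^j/\delta)n^2\,.
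	\]
	As soon as $m_j<1$, the graph $G_j$ is triangle-free.
\end{proof}

\section{The lower bounds: Overview}\label{sec:overview}

Let us first describe the construction for triangles. Take a tripartite graph $H$ with
classes of size $N$ in which no edge is in two triangles, and replace each vertex $v$ by a set
$U_v$ of about $n/(3N)$ vertices. For a suitable $H$ this blow-up has the desired number of
triangles, and it is far from being triangle-free. Its three classes are independent, though,
and we have to add edges to them.

In the Bollob\'as-Erd\H{o}s graph and its multipartite versions~\cite{EHSS, BLS17} such edges
are put inside the blown-up vertices. Here this would create a $K_4$ as soon as $v$ is in a
triangle of $H$. But $|U_v|$ has the order of the independence number we are aiming for, so we
can afford to keep each $U_v$ independent. Instead we add edges between $U_v$ and $U_{v'}$ for
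distinct vertices $v$ and $v'$ of the same class. A $K_4$ with only one new edge would then
require an edge of $H$ that forms a triangle with both $v$ and $v'$, and there is no such edge.
Cliques with several new edges are excluded geometrically. All the sets $U_v$ are modelled on
the same sphere, and we keep only a constant proportion of the old edges.

The property of $H$ that is needed in general is the following.

\begin{dfn}
	An {\it $(s, N)$-graph} is an $s$-partite graph with specified vertex classes
	$V_1, \ldots, V_s$ of size $N$. It is {\it $r$-rigid} if no copy of $K_r$ has two common
	neighbours in the same vertex class.
\end{dfn}

Our main task is to prove the next statement.

\begin{prop}\label{prop:main}
	Given integers $p, r\ge 2$ and $2\le s<p+r$, there is a constant $C$ with the following
	property. Suppose that $H$ is an $r$-rigid $(s, N)$-graph with $N\ge 2$, that
	\[
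		\frac1{\log N}\le\theta\le\frac14\,,
		\quad\text{ and that }\quad
		\log n\ge C\theta^{-1}\log(1/\theta)\log N\,.
	\]
	Then there are a graph $G$ on $n$ vertices and disjoint sets $U_v\subseteq V(G)$, for
	$v\in V(H)$, of a common size $q\ge n/(2sN)$ such that
	\begin{enumerate}[label=\rmlabel]
		\item\label{it:m1} $G$ is $K_{p+r}$-free;
		\item\label{it:m2} $\alpha_p(G)<(p+1)n/N$;
		\item\label{it:m3} for every clique $\{v_1, \ldots, v_s\}$ of $H$, at least
			$N^{-C\theta}q^s$ copies of $K_s$ in $G$ have one vertex in each of
			$U_{v_1}, \ldots, U_{v_s}$.
	\end{enumerate}
\end{prop}

For $\theta=1/\log N$ the factor $N^{-C\theta}$ is a constant. Larger values of $\theta$ serve
only to cover the whole range $m=n^{1-o(1)}$ in Theorem~\ref{thm:general}. We remark that for
$s\le r$ the complete $s$-partite graph is $r$-rigid. So in this case the density of copies of
$K_s$ stays bounded away from zero as $N$ grows, and the problem is not degenerate.

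\section{Rigid graphs}\label{sec:rigid}

For triangles, rigidity is just the condition from the $(6,3)$-problem.

\begin{lemma}\label{lem:rs}
	If $1\le x\le N$, then there is a $2$-rigid $(3, N)$-graph with at least $\frac29\rs(x)$
	triangles. Its triangles are edge-disjoint.
\end{lemma}

\begin{proof}
	Split the vertices of a graph attaining $\rs(x)$ randomly into three classes and delete
	the edges inside the classes. Each triangle survives with probability $\frac29$. Take an
	outcome in which at least the expected number survive, and fill up the classes with
	isolated vertices.
\end{proof}

Gowers and Janzer~\cite{GJ21} constructed graphs with $N^{r-o(1)}$ copies of $K_s$ in which
every~$K_r$ is in at most one $K_s$. Their idea is that a Gram matrix of rank $r$ forces linear
dependencies. As rigidity is a slightly stronger requirement, we include a lattice version of
their argument.

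\begin{lemma}\label{lem:GJ}
	For fixed $2\le r<s$ and large $N$ there is an $r$-rigid $(s, N)$-graph $H$ with
	$k_s(H)\ge N^r\exp(-O(\sqrt{\log N}))$.
\end{lemma}

\begin{proof}
	Set $d=\lceil\sqrt{\log N}\rceil$ and $M=\lfloor N^{1/d}/s^r\rfloor$. Consider the tuples
	$w=(w_0, \ldots, w_{r-1})$ of vectors from $[M]^d$. All entries of their Gram matrices
	belong to $[dM^2]$. So there is a set $W$ of such tuples with a common Gram matrix and
	\[
		|W|\ge M^{rd}(dM^2)^{-r^2}=N^r\exp\bigl(-O(\sqrt{\log N})\bigr)\,.
	\]
	For $i\in[s]$ put $x_i(w)=\sum_{k=0}^{r-1}i^kw_k\in[s^rM]^d$. The numbers
	$g_{ij}=\langle x_i(w), x_j(w)\rangle$ are the same for all $w\in W$. Let $V_i$ be a copy of
	the set $\{x\in[s^rM]^d\colon \|x\|^2=g_{ii}\}$, which has at most $N$ elements. For
	$i\ne j$ join $x\in V_i$ to $y\in V_j$ if $\langle x, y\rangle=g_{ij}$.

	Any $r$ of the vectors $(1, i, \ldots, i^{r-1})$ with $i\in[s]$ are linearly independent.
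	Therefore the cliques $\{x_1(w), \ldots, x_s(w)\}$ with $w\in W$ are distinct. Moreover, for
	every set $I\subseteq[s]$ of size $r+1$ there are nonzero reals $\lambda_i$ such that
	$\sum_{i\in I}\lambda_ix_i(w)=0$ for all $w$. If vertices $y_i\in V_i$ with $i\in I$ form a
	clique, then for any $w\in W$ we get
	\[
		\Bigl\|\sum_{i\in I}\lambda_iy_i\Bigr\|^2=\sum_{i, j\in I}\lambda_i\lambda_jg_{ij}
		=\Bigl\|\sum_{i\in I}\lambda_ix_i(w)\Bigr\|^2=0\,.
	\]
	So each $y_i$ is determined by the other $r$ vertices, which proves rigidity. It remains to
	fill up the classes with isolated vertices.
\end{proof}

\section{Chains and links}\label{sec:sphere}

This section provides the geometric ingredient, a variant of the Bollob\'as-Erd\H{o}s
graph~\cite{BE76}. The use of products of spheres for $K_p$-independence numbers is due to
Balogh and Lenz~\cite{BL13}. The use of rotations of complex spheres is due to Liu, Reiher,
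Sharifzadeh, and Staden~\cite{LRSS}.

\subsection{Preparations}
Let $\Sp$ be the unit sphere of $\CC^d$, where $d\ge 2$. Inner products are linear in the
first argument. We equip each power $\Sp^u\subseteq\CC^{ud}$ with the Euclidean distance and the
uniform probability measure $\sigma$. We need two known facts. The first is the concentration of
measure on products of spheres (Gromov and Milman~\cite{GM83}, see also~\cite[Chapter~2]{Le01}).

\begin{thm}\label{thm:conc}
	There is an absolute constant $c_0>0$ such that any two measurable sets
	$A, B\subseteq\Sp^u$ at distance at least $\varrho$ satisfy
	$\min(\sigma(A), \sigma(B))\le 2\exp(-c_0\varrho^2d)$. \hfill $\Box$
\end{thm}

The second is due to Feige and Schechtman~\cite[Lemma~21]{FS02}.

\begin{thm}\label{thm:cells}
	There is an absolute constant $C_0$ such that for every $\gamma\in(0,1)$ the sphere~$\Sp$
	can be partitioned into at most $(C_0/\gamma)^{2d}$ cells of equal measure and diameter at
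	most~$\gamma$. \hfill $\Box$
\end{thm}

We also need to know how often random points have prescribed small inner products.

\begin{lemma}\label{lem:gram}
	Let $s\ge 2$, $\theta\in(0,\frac14]$, and $\theta^2d\ge 6400s^2$. With probability at least
	$\frac14\exp(-2s^2\theta^2d)$, independent uniform points $z^1, \ldots, z^s\in\Sp$ satisfy
	$|\langle z^a, z^b\rangle-\theta|\le\theta/8$ for all $a\ne b$.
\end{lemma}

\begin{proof}
	Let $\Sigma$ be the $s\times s$ matrix with ones on the diagonal and $\theta$ elsewhere. We
	consider two distributions $P$ and $Q$ for vectors $y^1, \ldots, y^s\in\CC^d$. Under both,
	the vectors $(y^1_j, \ldots, y^s_j)$ with $j\in[d]$ are independent, centred, circularly
	symmetric complex Gaussians. Their covariance matrix is the identity under $P$ and $\Sigma$
	under $Q$. So under $P$ the points $z^a=y^a/\|y^a\|$ are independent and uniform.

	Let $E$ be the event that $|\frac1d\langle y^a, y^b\rangle-\Sigma_{ab}|\le\theta/40$ for all
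	$a, b\in[s]$. It implies for $a\ne b$ that
	\[
		|\langle z^a, z^b\rangle-\theta|\le\frac{\theta/40+\theta^2/40}{1-\theta/40}
		\le\frac\theta8\,.
	\]
	Under $Q$ each $\frac1d\langle y^a, y^b\rangle$ has mean $\Sigma_{ab}$ and variance at most
	$2/d$, so Chebyshev's inequality yields $Q(E)\ge\frac12$. The relative entropy of $Q$ with
	respect to $P$ is
	\[
		D(Q\|P)=-d\log\det\Sigma
		=-d\log\bigl((1-\theta)^{s-1}(1+(s-1)\theta)\bigr)\le s^2\theta^2d\,.
	\]
	Now the standard inequality $D(Q\|P)\ge Q(E)\log(1/P(E))-\log 2$ gives the desired lower
	bound on $P(E)$.
\end{proof}

\subsection{The auxiliary structure}
We shall work with a finite set $Z$ carrying two binary relations. The first one is symmetric,
and we call the pairs belonging to it {\it linked}. The second one is written $x\to y$. A
{\it chain} of length $a\ge 1$ is a sequence $z^1, \ldots, z^a$ in $Z$ such that
$z^l\to z^{l'}$ whenever $l<l'$.

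\begin{prop}\label{prop:Z}
	Given $p, s\ge 2$ there is a constant $C'$ such that for all $N\ge 2$ and $\theta$ with
	$1/\log N\le\theta\le\frac14$ there is such a nonempty set $Z$ with the following
	properties.
	\begin{enumerate}[label=\alabel]
		\item\label{it:z0} We have $\log|Z|\le C'\theta^{-1}\log(1/\theta)\log N$.
		\item\label{it:z1} At least $N^{-C'\theta}|Z|^s$ tuples in $Z^s$ have pairwise linked
			entries.
		\item\label{it:z2} If $W_1, \ldots, W_p\subseteq Z$ have size at least $|Z|/N$, then
			there is a chain $z^1, \ldots, z^p$ with $z^l\in W_l$ for all $l\in[p]$.
		\item\label{it:z3} Given $b$ chains such that any two terms of different chains are
			linked, the sum of their lengths is at most $b+p-1$.
	\end{enumerate}
\end{prop}

\begin{proof}
	Let $C_1\ge 6400s^2$ be sufficiently large in terms of $p$ and $c_0$, and set
	\[
		d=\lceil C_1\theta^{-1}\log N\rceil\,,\qquad
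		\mu=\tfrac12\sqrt\theta\,,\qquad
		\gamma=\tfrac1{16}\theta\,.
	\]
	Observe that $\gamma\le\mu/4$, $\mu\le\frac14$, and
	\begin{equation}\label{eq:d}
		C_1\le\theta^2d\le 2C_1\theta\log N\,.
	\end{equation}
	Partition $\Sp$ according to Theorem~\ref{thm:cells}. Form a set $X$ by selecting one point
	from each cell, and put $Z=X^{p-1}$. Then~\ref{it:z0} holds for large $C'$. Let
	$\pi\colon\Sp^{p-1}\longrightarrow Z$ replace each of the $p-1$ coordinates by the selected
	point of its cell. This map moves each coordinate by at most $\gamma$, and it sends
	$\sigma$ to the uniform distribution on $Z$.

	We declare $x, y\in Z$ to be linked if
	\[
		|\langle x_k, y_k\rangle-\theta|\le\theta/4\quad\text{ for all } k\in[p-1]\,.
	\]
	As $\theta$ is real, this relation is symmetric. We write $x\to y$ if there are numbers
	$\tau_k\in\{0,1\}$, not all zero, such that
	\[
		\|y_k-\ii^{\tau_k}x_k\|\le\mu\quad\text{ for all } k\in[p-1]\,,
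	\]
	where $\ii$ is the imaginary unit. Since $2\mu<\sqrt2$, the numbers $\tau_k=\tau_k(x,y)$
	are unique. If $\tau_k(x,y)=1$, we say that the pair $(x,y)$ {\it turns} the coordinate $k$.

	Applying $\pi$ changes each inner product by at most $2\gamma=\theta/8$. So by
	Lemma~\ref{lem:gram}, applied in each coordinate, the proportion of tuples in $Z^s$ with
	pairwise linked entries is at least $\bigl(\frac14\exp(-2s^2\theta^2d)\bigr)^{p-1}$.
	Together with~\eqref{eq:d} and $\theta\log N\ge 1$ this proves~\ref{it:z1} for large $C'$.

	\begin{clm}
		Property~\ref{it:z2} holds.
	\end{clm}

	\begin{proof}
		For $l\in[p]$ let $T_l$ be the isometry of $\Sp^{p-1}$ that multiplies the first $l-1$
		coordinates by $\ii$. The set $A_l=T_l^{-1}(\pi^{-1}(W_l))$ has measure at least $1/N$.
		Let $B_l$ be the set of points at distance at least $\mu/4$ from $A_l$. Our choice
		of~$C_1$ ensures
		\[
			2\exp(-c_0\mu^2d/16)\le 2N^{-c_0C_1/64}<\frac1{pN}\,,
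		\]
		and thus Theorem~\ref{thm:conc} yields $\sigma(B_l)<1/p$. Hence some point $w$ belongs
		to none of $B_1, \ldots, B_p$. Pick $a_l\in A_l$ with $\|a_l-w\|<\mu/4$ and set
		$z^l=\pi(T_la_l)\in W_l$. Each coordinate of $z^l$ is within $\mu/4+\gamma\le\mu/2$ of
		the corresponding coordinate of $T_lw$. For $l<l'$ the point $T_{l'}w$ arises from
		$T_lw$ by multiplying the coordinates $l, \ldots, l'-1$ by $\ii$. Therefore
		$z^l\to z^{l'}$.
	\end{proof}

	It remains to verify~\ref{it:z3}. Consider $b$ chains as described there. By a {\it step}
	we mean a pair of consecutive terms of one of them.

	\begin{clm}\label{clm:turn}
		Each coordinate $k\in[p-1]$ is turned by at most one step.
	\end{clm}

	\begin{proof}
		We first look at a single chain $z^1, \ldots, z^a$ and abbreviate
		$\tau(l,l')=\tau_k(z^l,z^{l'})$. For $l<l'<l''$ the triangle inequality gives
		\[
			\bigl|\ii^{\tau(l,l'')}-\ii^{\tau(l,l')+\tau(l',l'')}\bigr|\le 3\mu<\sqrt2\,.
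		\]
		Both exponents are in $\{0,1,2\}$, so they are equal. For $a\ge 2$ it follows that
		$\sum_{l<a}\tau(l,l+1)=\tau(1,a)\le 1$. Thus at most one step of each chain turns $k$.

		Now assume that steps of two different chains turn $k$. Denote the $k$-th coordinates of
		their terms by $x, x'$ and $y, y'$, so that $\|x'-\ii x\|\le\mu$ and
		$\|y'-\ii y\|\le\mu$. We have
		\[
			\langle x'-\ii x, y'-\ii y\rangle
			=\langle x',y'\rangle+\ii\langle x',y\rangle-\ii\langle x,y'\rangle
			+\langle x,y\rangle\,.
		\]
		Each of the four inner products on the right side is within $\theta/4$ of $\theta$.
		So this side is within $\theta$ of $2\theta$ and has absolute value at least $\theta$.
		But the left side has absolute value at most $\mu^2=\theta/4$, a contradiction.
	\end{proof}

	Every step turns some coordinate, so by Claim~\ref{clm:turn} there are at most $p-1$ steps.
	The sum of the lengths of our chains exceeds the number of steps by $b$. This
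	establishes~\ref{it:z3} and completes the proof of Proposition~\ref{prop:Z}.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{Building the graph}
We are now ready to carry out the plan from Section~\ref{sec:overview}.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
	Take $C'$ and $Z$ from Proposition~\ref{prop:Z}. If $C\ge C'$ is sufficiently large,
	then~\ref{it:z0} and our assumption on $n$ imply $n\ge sN^2|Z|$. Set
	\[
		h=\Bigl\lfloor\frac{n}{sN|Z|}\Bigr\rfloor
		\quad\text{ and }\quad
		U_v=\{v\}\times Z\times[h]\quad\text{ for } v\in V(H)\,.
	\]
	The common size $q=h|Z|$ of these sets satisfies $n/(2sN)\le q\le n/(sN)$. The vertex set
	of $G$ consists of their union and of $n-sNq<sN|Z|\le n/N$ isolated vertices. Fix a linear
	ordering of each vertex class of $H$. We join $(v,z,j)$ to $(v',z',j')$ in the following two
	cases.
	\begin{enumerate}
		\item[$\bullet$] The pair $vv'$ is an edge of $H$, and $z$ and $z'$ are linked.
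		\item[$\bullet$] The vertices $v$ and $v'$ are in the same class, $v<v'$, and
			$z\to z'$.
	\end{enumerate}
	In particular, each set $U_v$ is independent. Property~\ref{it:m3} is an immediate
	consequence of~\ref{it:z1}.

	To prove~\ref{it:m1} we assume that $K$ is a clique of order $p+r$ in $G$. The first
	entries of its vertices are distinct. Let $b$ be the number of classes of $H$ containing at
	least one of them. For each such class, the second entries of the corresponding vertices of
	$K$ form a chain when they are listed in the order of the class. Terms of different chains
	are linked. So~\ref{it:z3} yields $p+r\le b+p-1$, i.e., $b\ge r+1$.

	Because of $p+r>s$, some class of $H$ contains two first entries $v$ and $v'$ of vertices
	of~$K$. Choose one first entry from each of $r$ other classes. These $r$ vertices form a
	clique in~$H$, and both $v$ and $v'$ are adjacent to all of them. This contradicts the
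	rigidity of~$H$.

	For~\ref{it:m2} we consider a set $W\subseteq V(G)$ spanning no $K_p$. Call $v\in V(H)$
	{\it rich} if at least $|Z|/N$ elements of $Z$ occur as second entries in $W\cap U_v$. If
	some class contained $p$ rich vertices $v_1<\dots<v_p$, then~\ref{it:z2} would give a $K_p$
	in $W$. So there are at most $s(p-1)$ rich vertices. Every other vertex $v$ satisfies
	$|W\cap U_v|\le q/N$. Taking the isolated vertices into account we obtain
	\[
		|W|<s(p-1)q+sN\cdot\frac qN+\frac nN\le\frac{(p+1)n}N\,,
	\]
	as desired.
\end{proof}

\subsection{Counting cliques}
If $m\le n$ and $N=\lceil(p+1)n/m\rceil$, then the graph $G$ from Proposition~\ref{prop:main}
satisfies $\alpha_p(G)<m$ and $q\ge m/(2s(p+2))$. Different cliques of $H$ give rise to
different cliques of $G$. So whenever the hypotheses of that proposition hold for this $N$, we
have
\begin{equation}\label{eq:lower}
	\RT_p(n, m, K_s, K_{p+r})\ge\Bigl(\frac m{2s(p+2)}\Bigr)^sN^{-C\theta}k_s(H)\,.
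\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
	The upper bound is Proposition~\ref{prop:upper}\ref{it:u1} for $p=r=2$ and $s=3$. For the
	lower bound we use the same parameters, $N=\lceil 3n/m\rceil$, and $\theta=1/\log N$.
	If~$c$ is small, then $\theta\le\frac14$ and
	\[
		\log N\le 2\log(n/m)\le 2c\sqrt{\log n/\log\log n}\,.
	\]
	Hence $C(\log N)^2\log\log N\le\log n$, which is the required condition on $n$. Let $H$ be
	the graph that Lemma~\ref{lem:rs} provides for $x=n/m$. Since $N^{-C\theta}=e^{-C}$, the
	estimate~\eqref{eq:lower} gives $\RT(n, m, K_3, K_4)=\Omega\bigl(m^3\,\rs(n/m)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
	The upper bound is Proposition~\ref{prop:eta}. Given $x\ge 1/\delta$ we set
	$N=\lceil 3x\rceil$ and $\theta=1/\log N$, which is at most $\frac14$ if $c$ is small. Take
	$H$ from Lemma~\ref{lem:rs} and apply Proposition~\ref{prop:main} with $p=r=2$, $s=3$, and a
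	large $n$. The resulting graph $G$ is $K_4$-free, and we have
	$\alpha(G)<3n/N\le\delta n$ as well as $q\ge n/(24x)$.

	For each triangle $uvw$ of $H$, at least $e^{-C}q^3$ triangles of $G$ have one vertex in
	each of $U_u$, $U_v$, and $U_w$. No edge is in more than $q$ of them. So in order to
	destroy them one has to delete at least $e^{-C}q^2$ edges running between these three sets.
	As the triangles of $H$ are edge-disjoint, making $G$ triangle-free requires at least
	\[
		\tfrac29\,\rs(x)\cdot e^{-C}q^2=\Omega\bigl(\psi(x)n^2\bigr)
	\]
	deletions. This proves the lower bound, and the last assertion follows
	from~\eqref{eq:Behrend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
	Part~\ref{it:ga} follows from Proposition~\ref{prop:upper}\ref{it:u1} and the
	$(6,3)$-theorem. If $m=n^{1-o(1)}$ fails, then for some $\eps>0$ we have $m\le n^{1-\eps}$
	infinitely often, and Proposition~\ref{prop:upper}\ref{it:u2} shows that the formula
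	in~\ref{it:gb} fails too.

	Finally, let $m=n^{1-o(1)}$ and fix $\theta\in(0,\frac14]$. The number
	$N=\lceil(p+1)n/m\rceil$ tends to infinity and is $n^{o(1)}$. So for large $n$ the
	hypotheses of Proposition~\ref{prop:main} hold for the graph~$H$ from Lemma~\ref{lem:GJ},
	and~\eqref{eq:lower} yields
	\[
		\RT_p(n, m, K_s, K_{p+r})\ge m^sN^{r-C\theta-o(1)}=n^rm^{s-r}(m/n)^{C\theta+o(1)}\,.
	\]
	Since $\theta$ can be arbitrarily small and $C$ does not depend on it, this estimate
	and~\ref{it:ga} prove~\ref{it:gb}.
\end{proof}

\end{document}
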